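\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bw}{\mathbf{w}}

\begin{document}

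\title[Thin cylinders around the unit ball]{Thin cylinders around the unit ball in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many non-overlapping infinite cylinders of small radius $\omega$ can touch the unit ball in
$\R^d$? Parallel cylinders give the order $\omega^{-(d-2)}$. A volume count allows at most the order
$\omega^{-(d-3/2)}$. We show that in high dimensions the volume count is almost exact. For every
$d\ge4$ we construct $\omega^{-(d-3/2-\eps_d)+o(1)}$ cylinders, where $\eps_d\le\frac38$ and
$\eps_d=O(d\,2^{-d/2})$. This determines the growth exponent in Kuperberg's cylinder problem up to an
error that is exponentially small in the dimension. The construction does not cover $d=3$, and the
exact exponent in a fixed dimension is left open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Formulation}

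Let $d\ge3$. The \emph{cylinder} of radius $\omega$ about a line $\ell\subset\R^d$ is the set of
points within distance $\omega$ of $\ell$. It \emph{touches} the unit ball if $\ell$ is at distance
$1+\omega$ from the origin. A family of cylinders is \emph{non-overlapping} if no two members share
an interior point.

\begin{definition}
$\mathcal N_d(\omega)$ is the size of the largest non-overlapping family of cylinders of radius
$\omega$ that touch the unit ball in $\R^d$. Also
$R_{d,n}=\sup\{\omega:\mathcal N_d(\omega)\ge n\}$.
\end{definition}

\begin{question}[Growth]\label{Q:growth}
How fast does $\mathcal N_d(\omega)$ grow as $\omega\to0$? Equivalently, how fast does $R_{d,n}$
decay as $n\to\infty$?
\end{question}

There are two simple estimates. Suppose first that all axes are parallel. Then the cross-sections are
balls of radius $\omega$ around the unit ball of $\R^{d-1}$, and the largest such family has size of
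order $\omega^{-(d-2)}$. For $d=3$ it is the ring of \cite{MRS}. On the other hand, each cylinder takes
up a definite part of a thin shell around the ball (Proposition~\ref{prop:volume}). Together these give
\begin{align}\label{eq:trivial}
c\,\omega^{-(d-2)}\ \le\ \mathcal N_d(\omega)\ \le\ C\,\omega^{-(d-3/2)},\qquad 0<\omega\le\tfrac12 .
\end{align}
Here and below $c$ and $C$ are positive constants that depend only on $d$ and may change from line to
line. The exponents in \eqref{eq:trivial} differ by $\frac12$ in every dimension.

\subsection{Results}

The upper bound in \eqref{eq:trivial} looks only at a piece of length $2\sqrt\omega$ of each cylinder.
Our main result says that in high dimensions the remaining infinite parts cost almost nothing.

\begin{theorem}[The volume bound is almost sharp]\label{thm:main}
Let $d\ge4$, $L=\lfloor d/2\rfloor$, and
\[
\eps_d=\frac{L+1}{2^{L+1}} .
\]
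Then for all $0<\omega\le\frac12$,
\[
c\,\omega^{-(d-3/2-\eps_d)}\Bigl(\log\frac1\omega\Bigr)^{-L^2}
\ \le\ \mathcal N_d(\omega)\ \le\ C\,\omega^{-(d-3/2)} .
\]
\end{theorem}

So the gap between the exponents drops from $\frac12$ to $\eps_d$. For example, $\eps_4=\frac38$,
$\eps_{10}=\frac3{32}$, $\eps_{20}<0.006$, and $\eps_{50}<10^{-6}$. Solving the two inequalities for
$\omega$ gives the following statement about radii.

\begin{corollary}\label{cor:radius}
For fixed $d\ge4$ and $n\to\infty$,
\[
n^{-\frac1{d-3/2-\eps_d}-o(1)}\ \le\ R_{d,n}\ \le\ C\,n^{-\frac1{d-3/2}} .
\]
In particular $n^{1/(d-2)}R_{d,n}\to\infty$. Hence in every dimension $d\ge4$ parallel cylinders miss
the optimal radius by a power of $n$.
\end{corollary}

\subsection{Background}

The problem goes back to Kuperberg \cite{K}, who asked whether seven unit cylinders can touch the unit
ball in $\R^3$. After the bounds of Heppes and Szab\'o \cite{HS} and of Bra\ss{} and Wenk \cite{BW},
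Mati\'c and Radoi\v ci\'c \cite{MR} showed that they cannot. Glazyrin \cite{G} gave a second proof.
Firsching \cite{F} and Ogievetsky and Shlosman \cite{OS} found non-parallel configurations that are
better than the ring. Mati\'c, Radoi\v ci\'c, and Spomer \cite{MRS} determined $R_{3,4}$. They also
showed that for $n\ge9$ one can place $n+1$ cylinders at the radius of the ring of $n$.

For $d=3$, Question~\ref{Q:growth} was raised by Bra\ss, Moser, and Pach \cite[Section~2.4]{BMP}, and
it is the subject of the last open problem of \cite{MRS}. The bound $R_{3,n}=O(n^{-2/3})$ is recorded
in \cite{G}, and our upper bound is its routine analogue. The new part of Theorem~\ref{thm:main} is
the lower bound. We know of no earlier work on Question~\ref{Q:growth} for $d\ge4$. Littlewood's
related problem on mutually touching cylinders was studied in $\R^d$ by Solymosi and Zahl \cite{SZ}.

The closest work in spirit concerns the minimal distance problem. There one chooses lines, each with
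a marked point, and keeps every marked point away from the other lines. Hunter, Pohoata, Verstra\"ete,
and Zhang \cite{HPVZ} built such configurations from the square-difference-free sets of Ruzsa
\cite{Ruzsa}. They also showed that the trivial exponent for that problem is correct up to
$O(1/\log d)$ in dimension $d$. Pohoata \cite{P} found the exact exponent in the plane. We use no
theorem from these papers.

\subsection{Methods}\label{subsec:methods}

We work with the axes, and at first only with axes close to the plane of one great circle. Write
$\R^d=\R^2\times\R^m$. The projection of an axis to $\R^2$ is a tangent of the unit circle. We record
its point of tangency by an integer $x$, called the \emph{column}. In $\R^m$ the axis has a position
$\by$ and a slope $\bt$. Two axes from different columns can meet only above the point where their
projections cross. In suitable units they differ there by
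\begin{align}\label{eq:model}
\by-\by'+U\,(\bt+\bt'),\qquad U\approx x'-x .
\end{align}
To reach the volume bound one would have to use a constant proportion of all integer pairs $(x,\by)$
and keep \eqref{eq:model} away from zero.

The main tool is Lemma~\ref{lem:digits}. In one coordinate, it assigns a slope below $2^b$ to
\emph{every} integer pair $(x,y)$, so that \eqref{eq:model} with $U=x'-x$ is non-zero unless
$2^b\mid x'-x$. Its basic step is that $P^2+PQ+Q^2$ has no non-trivial zero modulo $2$. In finite
geometry this is the reason why an elliptic quadric is an ovoid of the symplectic quadrangle of order
$2$ \cite{PT}. We repeat the step on every second binary digit, as Ruzsa \cite{Ruzsa} does for square
differences.

Slopes of size $2^b$ would make the axes of one column collide. But for pairs with $2^b\mid x'-x$ we
may divide the slopes by $2^b$. So one coordinate with slopes at most $1$ separates the columns that
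agree in $b$ digits and not in $2b$ digits. Each further coordinate doubles $b$. This is the source of
the exponential decay of $\eps_d$.

Three difficulties remain. The curvature of the circle makes $U$ a non-linear function of $x'-x$. We
therefore cut the digits of $x$ into levels and restart the doubling in each level. The axes within one
column are separated by small random rotations. Finally, many copies of the configuration are placed
along fibers of the Hopf fibration.

\subsection{Organization}
Section~\ref{sec:reduction} contains the upper bound and reduces the lower bound to even $d$.
Section~\ref{sec:digits} proves the digit lemma. Section~\ref{sec:labels} defines the positions and
slopes, and Section~\ref{sec:cell} turns them into lines. Section~\ref{sec:hopf} completes the proof of
Theorem~\ref{thm:main}. Open problems are in Section~\ref{sec:open}.

\section{Tangent lines and the volume bound}\label{sec:reduction}

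Let $N_d(\tau)$ be the largest number of tangent lines of the unit sphere in $\R^d$ whose pairwise
distances are at least $\tau$. It is non-increasing in $\tau$. Shrinking the axes by the factor
$1+\omega$, as in \cite[Section~2]{MRS}, gives
\begin{align}\label{eq:dictionary}
\mathcal N_d(\omega)=N_d\Bigl(\frac{2\omega}{1+\omega}\Bigr)\ \ge\ N_d(2\omega).
\end{align}

\begin{proposition}\label{prop:volume}
For $d\ge3$ and $0<\omega\le\frac12$ we have $\mathcal N_d(\omega)\le C\omega^{-(d-3/2)}$.
\end{proposition}

\begin{proof}
From each cylinder cut the piece of length $2\sqrt\omega$ centered at the point of the axis nearest to
the origin. It has volume $c\,\omega^{d-1/2}$. Its points $\bz$ satisfy
$1\le|\bz|^2\le(1+2\omega)^2+\omega\le(1+3\omega)^2$. So the pieces lie in a shell of volume at most
$C\omega$, and their interiors are disjoint.
\end{proof}

\begin{lemma}\label{lem:slices}
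For $0<\tau\le1$ we have $N_{d+1}(\tau/2)\ge N_d(\tau)/\tau$.
\end{lemma}

\begin{proof}
Cut the unit sphere of $\R^{d+1}$ by the horizontal hyperplanes at heights $j\tau/2$, for integers
$0\le j\le1/\tau$. Each section is a sphere of radius at least $\frac12$. Place a scaled copy of an
optimal configuration for $N_d(\tau)$ in each hyperplane. A line tangent to a section inside its
hyperplane is tangent to the whole sphere. Any two of the lines are at distance at least $\tau/2$,
whether or not they lie in the same hyperplane.
\end{proof}

\section{A function of binary digits}\label{sec:digits}

For an integer $Y$ let $\nu(Y)$ be the exponent of $2$ in $Y$, with $\nu(0)=\infty$.

\begin{definition}\label{def:Theta}
The random functions $\Theta_b:\Z^2\to\{0,1,\dots,2^b-1\}$ are defined by induction on $b$. Let
$\Theta_0=0$. For $b\ge1$ take a uniform random bit $\gamma$ and eight copies $\Theta_{b-1}^{a,r}$ of
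$\Theta_{b-1}$, indexed by $a\in\{0,1\}$ and $r\in\{0,1,2,3\}$. These nine objects are independent.
Given $(X,Y)\in\Z^2$, write $X=a+2\widehat X$ and $Y=r+4\widehat Y$ with integers $\widehat X$ and
$\widehat Y$. Let $\eta\in\{0,1\}$ be the residue of $a+r+\gamma$ modulo $2$, and set
\begin{align}\label{eq:Theta}
\Theta_b(X,Y)=\eta+2\,\Theta_{b-1}^{a,r}\bigl(\widehat X,\ \widehat Y-\eta\widehat X\bigr).
\end{align}
\end{definition}

\begin{lemma}\label{lem:digits}
Let $b\ge0$ and $X,X',Y,Y'\in\Z$.
\begin{enumerate}[leftmargin=2.2em,label=\textup{(\alph*)}]
\item If $X\not\equiv X'\pmod{2^b}$, then for every outcome of the random choices
\begin{align}\label{eq:form}
Y-Y'+\bigl(\Theta_b(X,Y)+\Theta_b(X',Y')\bigr)(X'-X)\ \ne\ 0 .
\end{align}
\item The distribution of the pair $\bigl(\Theta_b(X,Y),\Theta_b(X,Y')\bigr)$ depends only on $b$ and
$\nu(Y-Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
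Both parts are trivial for $b=0$, and we use induction. Abbreviate \eqref{eq:Theta} as
$\Theta=\eta+2\widehat\Theta$. Primed letters refer to the second point.

(a) Suppose that the left-hand side of \eqref{eq:form} vanishes. Let $P=a+a'$ and $Q=\eta+\eta'$. Modulo
$2$ we have $X'-X\equiv P$, $\Theta+\Theta'\equiv Q$, and $Y-Y'\equiv r+r'\equiv P+Q$. So $P+Q+PQ$ is
even. This forces $P$ and $Q$ to be even, that is, $a=a'$ and $\eta=\eta'$. The equation now reads
\[
r-r'+4\bigl(\widehat Y-\widehat Y'\bigr)
+4\bigl(\eta+\widehat\Theta+\widehat\Theta'\bigr)\bigl(\widehat X'-\widehat X\bigr)=0 .
\]
Hence $r=r'$, so both points use the same copy of $\Theta_{b-1}$. Dividing by $4$ gives
\[
\bigl(\widehat Y-\eta\widehat X\bigr)-\bigl(\widehat Y'-\eta\widehat X'\bigr)
+\bigl(\widehat\Theta+\widehat\Theta'\bigr)\bigl(\widehat X'-\widehat X\bigr)=0 .
\]
By induction $\widehat X\equiv\widehat X'\pmod{2^{b-1}}$. Therefore $X\equiv X'\pmod{2^b}$.

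(b) The bit $\eta$ is uniform and independent of the eight copies. By induction it follows that each
single value of $\Theta_b$ is uniformly distributed. Now let $\nu=\nu(Y-Y')$ and condition on $\eta$.
If $\nu\le1$, then $r\ne r'$. So $\widehat\Theta$ and $\widehat\Theta'$ come from different copies, and
they are independent and uniform. Also $\eta'=1-\eta$ for $\nu=0$ and $\eta'=\eta$ for $\nu=1$. If
$\nu\ge2$, then $r'=r$ and $\eta'=\eta$. In this case $\widehat\Theta$ and $\widehat\Theta'$ are values
of one copy. Their first arguments agree, and their second arguments differ by $(Y-Y')/4$. By induction
their joint distribution depends only on $b-1$ and $\nu-2$.
\end{proof}

\section{Columns, positions and slopes}\label{sec:labels}

\subsection{The parameters}
In Sections~\ref{sec:labels} and~\ref{sec:cell} the dimension is $d=2L$ with $L\ge2$. Let $s\ge6$ be an
integer, and put
\[
m=d-2,\qquad k=2^Ls,\qquad M=2^k .
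\]
For $0\le j\le L-1$ let
\[
g_j=\frac{k}{2^{j+1}},\qquad h_j=k-2g_j .
\]
Then $h_0=0$, $h_{L-1}=k-2s$, and $h_{j+1}=h_j+g_j=k-g_j$. For $0\le j\le L-2$ we call the interval
$[h_j,h_{j+1})$ of binary places the \emph{level} $j$. Its length is $g_j\ge2s$.

\begin{definition}
A \emph{column} is an integer $x=x_0+\dots+x_{L-2}$, where each $x_j\ge0$ is a sum of distinct powers
$2^e$ with $h_j+s\le e<h_{j+1}-6$. We write $x_{<j}=x_0+\dots+x_{j-1}$.
\end{definition}

Every column satisfies
\begin{align}\label{eq:low}
0\le x_{<j}\le\frac{2^{h_j}}{64}\qquad(0\le j\le L-1).
\end{align}
In particular $0\le x\le M/64$. Since $(L+1)s=2\eps_dk$, the number of columns is
\begin{align}\label{eq:columns}
2^{\,k-2s-(L-1)(s+6)}=c\,M^{1-2\eps_d}.
\end{align}

\subsection{The labels}
The space $\R^m$ has $2(L-1)$ coordinates. To each \emph{block length}
$b\in\{s,2s,4s,\dots,2^{L-2}s\}$ we assign two of them, a \emph{lower} and an \emph{upper} coordinate.
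The lower coordinates serve level $0$. The upper coordinates serve all other levels at once. Each
coordinate carries an index $J$, widths $\lambda_j$, and speeds $V_j$:
\[
\begin{array}{llll}
\text{lower:}\quad & J=0, & \lambda_0=1,\ \ V_0=1; & \\[3pt]
\text{upper:}\quad & J=L-2,\quad & \lambda_0=1,\ \ V_0=0,\quad &
\lambda_j=2^{k-3g_j},\ \ V_j=2^{-g_j}\quad(1\le j\le J).
\end{array}
\]
In both cases let $\lambda_{J+1}=M$. Every ratio $\lambda_{j+1}/\lambda_j$ is a power of two and is at
least $2^s\ge64$. Moreover
\begin{align}\label{eq:speeds}
V_0+\dots+V_J\le1,\qquad\text{and}\qquad 2^{h_j}V_j=\lambda_j\ \text{ whenever }V_j\ne0 .
\end{align}

For each coordinate, with block length $b$, and each $0\le j\le J$, take a copy $\Theta^{(j)}$ of
$\Theta_b$. There are $L(L-1)$ copies in total, and we take them to be independent.

\begin{definition}\label{def:label}
A \emph{word} for a coordinate is a list of integers $(Y_0,\dots,Y_J)$ with
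$0\le Y_j<\lambda_{j+1}/(64\lambda_j)$. Given a column $x$ and a word, let
\begin{align}\label{eq:thetaj}
X_j=\Bigl\lfloor\frac{x_j}{2^{h_j+b}}\Bigr\rfloor,\qquad
\theta_j=2^{-b}\,V_j\,\Theta^{(j)}(X_j,Y_j)\in[0,V_j],
\end{align}
and
\begin{align}\label{eq:ytheta}
y=\sum_{j=0}^J\bigl(\lambda_jY_j+2\theta_jx_{<j}\bigr),\qquad \theta=\sum_{j=0}^J\theta_j .
\end{align}
A \emph{label} consists of a column and one word for each of the $m$ coordinates. Its \emph{position}
$\by\in\R^m$ and \emph{slope} $\bt\in\R^m$ have the entries \eqref{eq:ytheta}.
\end{definition}

The set of labels is not random, but the positions and slopes are. Each coordinate has $M/64^{J+1}$
words. So by \eqref{eq:columns} the number of labels is
\begin{align}\label{eq:labels}
c\,M^{m+1-2\eps_d}.
\end{align}
By \eqref{eq:low} and \eqref{eq:speeds} the $j$-th summand of $y$ is at most
$(\lambda_{j+1}+2\lambda_j)/64$. Also $b\le k/4$, and each non-zero $V_j$ is a power of two that is at
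least $2^{-k/4}$. Hence
\begin{align}\label{eq:ranges}
\by\in[0,M]^m,\qquad \bt\in[0,1]^m\cap M^{-1}\Z^m .
\end{align}

\subsection{Labels in different columns}

\begin{proposition}\label{prop:cross}
Take two labels with columns $x\ne x'$, and let $u=x'-x$. Let $U$ be a real number with
\begin{align}\label{eq:U}
|U-u|\le\frac1{64}+\frac{8|u|^3}{M^2}.
\end{align}
Then for every outcome of the random choices
$\ \|\by-\by'+U(\bt+\bt')\|_\infty\ge\frac34$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of a coordinate.}
Let $i$ be the highest level with $x_i\ne x_i'$. Then $u=x'_{<i+1}-x_{<i+1}$, so
\begin{align}\label{eq:usize}
|u|\le\frac{2^{h_{i+1}}}{64}=\frac{2^{k-g_i}}{64}.
\end{align}
The number $v=\nu(x_i'-x_i)-h_i$ satisfies $s\le v<g_i\le2^{L-1}s$. So there is a block length $b$ with
$b\le v<2b$. We use the lower coordinate of this block length if $i=0$, and the upper one if $i\ge1$.
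In both cases $i\le J$ and $V_i\ne0$. By the choice of $b$,
\begin{align}\label{eq:Xi}
x_i'-x_i=2^{h_i+b}(X_i'-X_i),\qquad X_i\not\equiv X_i'\pmod{2^b}.
\end{align}
In this coordinate $y-y'+u(\theta+\theta')=A_0+\dots+A_J$, where
\[
A_j=\lambda_j(Y_j-Y_j')+2\theta_jx_{<j}-2\theta_j'x'_{<j}+u(\theta_j+\theta_j').
\]
Let $p$ be the largest index $j>i$ with $Y_j\ne Y_j'$. If there is none, let $p=i$. We show that $A_p$
dominates everything else.

\emph{Step 2: the terms with $j\ge p$.}
For $j\ge i$ we have $u=(x_j'-x_j)+(x'_{<j}-x_{<j})$. Therefore
\begin{align}\label{eq:Aj}
A_j=\Bigl[\lambda_j(Y_j-Y_j')+(\theta_j+\theta_j')(x_j'-x_j)\Bigr]
+(\theta_j-\theta_j')(x_{<j}+x'_{<j}).
\end{align}
If $j>p$, then $x_j=x_j'$ and $Y_j=Y_j'$. So $\theta_j=\theta_j'$ and $A_j=0$.

For $j=p$ the bracket in \eqref{eq:Aj} is a non-zero integer multiple of $\lambda_p$. If $p>i$, this
holds because $x_p=x_p'$ and $Y_p\ne Y_p'$. If $p=i$, then by \eqref{eq:speeds}, \eqref{eq:thetaj} and
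\eqref{eq:Xi} the bracket equals
\[
\lambda_i\Bigl(Y_i-Y_i'+\bigl(\Theta^{(i)}(X_i,Y_i)+\Theta^{(i)}(X_i',Y_i')\bigr)(X_i'-X_i)\Bigr),
\]
and Lemma~\ref{lem:digits}(a) applies. By \eqref{eq:low} and \eqref{eq:speeds}, the last term of
\eqref{eq:Aj} has absolute value at most $2\lambda_p/64$. Hence $|A_p|\ge\frac{62}{64}\lambda_p$.

\emph{Step 3: the terms with $j<p$.}
Such terms exist only if $p\ge1$, and then the coordinate is an upper one. So
$\sum_{j<p}V_j\le2\cdot2^{-g_{p-1}}=2\cdot2^{-2g_p}$. By \eqref{eq:low} and \eqref{eq:usize}, the
numbers $x_{<j}$, $x'_{<j}$ and $|u|$ lie between $0$ and $2^{k-g_p}/64$. Hence
\[
\sum_{j<p}|A_j|\ \le\ \sum_{j<p}\frac{\lambda_{j+1}+4V_j\,2^{k-g_p}}{64}
\ \le\ \frac{2\lambda_p+8\cdot2^{k-3g_p}}{64}\ =\ \frac{10}{64}\lambda_p .
\]

\emph{Step 4: replacing $u$ by $U$.}
By \eqref{eq:usize} we have $8|u|^3/M^2\le2^{k-3g_i}/64$. The number $2^{k-3g_i}$ equals $\lambda_i$
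for $i\ge1$, and it is less than $1=\lambda_0$ for $i=0$. So \eqref{eq:U} gives
$|U-u|\le2\lambda_i/64$. Hence $|U-u|\,(\theta+\theta')\le\frac4{64}\lambda_p$. Altogether
\[
|y-y'+U(\theta+\theta')|\ \ge\ \frac{62-10-4}{64}\,\lambda_p\ \ge\ \frac34 . \qedhere
\]
\end{proof}

\subsection{Labels in the same column}

\begin{proposition}\label{prop:same}
Fix a label and a real number $u$. The expected number of labels in the same column that satisfy
\begin{align}\label{eq:near}
\|\by-\by'+u(\bt-\bt')\|_\infty\le2
\end{align}
is at most $5^m(k+1)^{L(L-1)}$. Here $(\by,\bt)$ belongs to the fixed label and $(\by',\bt')$ to the
other one.
\end{proposition}

\begin{proof}
The \emph{type} of the second label is the list of the numbers $\nu(Y_j-Y_j')$, over all coordinates
and all $j$. Each entry lies in $\{0,\dots,k-1,\infty\}$. So there are at most $(k+1)^{L(L-1)}$ types,
and it is enough to show that each type contributes at most $5^m$.

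Let $Z$ be the random list of all pairs $(\theta_j,\theta_j')$. The two labels share their column, so
$X_j=X_j'$ throughout. By Lemma~\ref{lem:digits}(b) and the independence of the copies, $Z$ has the same
distribution $\pi$ for all second labels of a given type.

Fix a possible value $z$ of $Z$ and substitute it into \eqref{eq:ytheta}. In each coordinate,
\eqref{eq:near} then confines the integer $\sum_j\lambda_jY_j'$ to an interval of length $4$. This
interval depends only on $z$, $u$, and the fixed label. The integer $\sum_j\lambda_jY_j'$ determines the
word. So the number $S(z)$ of second labels of the given type that satisfy \eqref{eq:near} after this
substitution is at most $5^m$. The contribution of the type to the expectation is
$\sum_z\pi(z)S(z)\le5^m$.
\end{proof}

\section{Lines near one great circle}\label{sec:cell}

Write $\R^d=\R^2\times\R^m$, and let
\[
\kappa=\frac1{32d},\qquad \delta=\frac{\kappa}{16M^2}.
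\]
Give each label a \emph{shift} $\beta$, uniformly distributed on $[0,\frac1{64}]$. The shifts are
independent of each other and of the functions $\Theta^{(j)}$. For a label with column $x$ put
$\xi=x+\beta$ and
\[
\bp=\Bigl(\cos\frac{2\xi}M,\ \sin\frac{2\xi}M\Bigr),\qquad
\bv=\Bigl(-\sin\frac{2\xi}M,\ \cos\frac{2\xi}M\Bigr).
\]
The \emph{line of the label} is
\begin{align}\label{eq:line}
\ell=\Bigl\{\Bigl(\bp+t\bv,\ \frac{\kappa}{M^2}\,(\by+Mt\,\bt)\Bigr):t\in\R\Bigr\}.
\end{align}

\begin{lemma}\label{lem:cone}
The distance from the origin to $\ell$ lies in $[1,1+\delta/4]$. Every point $(\bz,\bw)\in\ell$
satisfies $|\bz|\ge1$ and $|\bw|\le|\bz|/M$.
\end{lemma}

\begin{proof}
We have $|\bz|=\sqrt{1+t^2}\ge1$. By \eqref{eq:ranges},
$|\bw|\le\sqrt m\,\kappa(1+|t|)/M\le\sqrt{2m}\,\kappa|\bz|/M\le|\bz|/M$. The point with $t=0$ has norm
at most $\sqrt{1+m\kappa^2/M^2}\le1+m\kappa^2/(2M^2)\le1+\delta/4$.
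\end{proof}

\begin{lemma}\label{lem:close}
Suppose that the lines of two labels are at distance less than $\delta$. Then the labels have the same
column. Moreover there is an integer $u$ with $|u|\le2M^2$ and $|u|\,|\beta-\beta'|\le1$ for which
\eqref{eq:near} holds.
\end{lemma}

\begin{proof}
Let $\psi=(\xi'-\xi)/M$ and $U=M\tan\psi$. We have $|\psi|\le\frac1{32}$. Hence
$|\sin2\psi|\ge|\psi|$, $\cos\psi\ge\frac12$, and $|\tan\psi-\psi|\le|\psi|^3$. The vector $\bp'$ is
$\bp$ rotated by the angle $2\psi$. So the two tangents of the unit circle have the common point
\begin{align}\label{eq:crossing}
\bp+\tan\psi\cdot\bv=\bp'-\tan\psi\cdot\bv' .
\end{align}

Take points of the two lines at distance less than $\delta$, with parameters $t$ and $t'$. Put
$\sigma=Mt-U$ and $\sigma'=Mt'+U$. By \eqref{eq:crossing}, the components in $\R^2$ give
$|\sigma\bv-\sigma'\bv'|<M\delta\le\frac1{64M}$. Take the inner products of $\sigma\bv-\sigma'\bv'$
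with $\bp'$, with $\bp$, and with the unit vector along $\bv+\bv'$. Their absolute values are
$|\sigma\sin2\psi|$, $|\sigma'\sin2\psi|$, and $|\sigma-\sigma'|\cos\psi$. Therefore
\begin{align}\label{eq:planar}
|\sigma|\,|\xi-\xi'|\le\frac1{64},\qquad |\sigma'|\,|\xi-\xi'|\le\frac1{64},\qquad
|\sigma-\sigma'|\le\frac1{32}.
\end{align}
The components in $\R^m$ give
\begin{align}\label{eq:transversal}
\|\by-\by'+U(\bt+\bt')+\sigma\bt-\sigma'\bt'\|_\infty<\frac1{16}.
\end{align}

Suppose that $x\ne x'$. Then $\frac12\le|\xi-\xi'|\le2|x-x'|$. So $|\sigma|,|\sigma'|\le\frac1{32}$ by
\eqref{eq:planar}, and \eqref{eq:transversal} gives $\|\by-\by'+U(\bt+\bt')\|_\infty<\frac18$. But
\[
|U-(x'-x)|\le|\beta'-\beta|+M|\psi|^3\le\frac1{64}+\frac{8|x'-x|^3}{M^2}.
\]
This contradicts Proposition~\ref{prop:cross}.

So $x=x'$. Then $|\xi-\xi'|=|\beta-\beta'|\le\frac1{64}$ and $|U|\le\frac1{32}$. Write
$\sigma\bt-\sigma'\bt'=\sigma(\bt-\bt')+(\sigma-\sigma')\bt'$. From \eqref{eq:planar} and
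\eqref{eq:transversal},
\[
\|\by-\by'+\sigma(\bt-\bt')\|_\infty<\frac1{16}+\frac1{16}+\frac1{32}<1 .
\]
If $\bt=\bt'$, take $u=0$. Otherwise let $u$ be $\sigma$ rounded towards zero. Then \eqref{eq:near}
holds, and $|u|\,|\beta-\beta'|\le1$ by \eqref{eq:planar}. By \eqref{eq:ranges}, some entry of
$\bt-\bt'$ has absolute value at least $1/M$. So \eqref{eq:near} gives $|u|\le M(M+2)\le2M^2$.
\end{proof}

\begin{proposition}\label{prop:cell}
There is a family of at least $c\,M^{m+1-2\eps_d}\,k^{-L^2}$ lines of the form \eqref{eq:line} with
pairwise distances at least $\delta$.
\end{proposition}

\begin{proof}
Join two distinct labels by an edge if their lines are at distance less than $\delta$. For distinct
labels and $u\ne0$, the event $|u|\,|\beta-\beta'|\le1$ has probability at most $128/|u|$. It is
independent of the event \eqref{eq:near}, which does not involve the shifts. By Lemma~\ref{lem:close}
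and Proposition~\ref{prop:same}, the expected degree of each label is at most
\[
5^m(k+1)^{L(L-1)}\Bigl(1+2\sum_{u=1}^{2M^2}\frac{128}u\Bigr)\ \le\ Ck^{L^2}.
\]
Fix an outcome for which the average degree is at most $Ck^{L^2}$. By Tur\'an's theorem (see
\cite{AS}), a graph with $n$ vertices and average degree $D$ has an independent set of at least
$n/(D+1)$ vertices. The number of vertices is given by \eqref{eq:labels}.
\end{proof}

\section{Copies along the Hopf fibration: proof of Theorem~\ref{thm:main}}\label{sec:hopf}

Identify $\R^{2L}$ with $\CC^L$ so that $\R^2\times\{0\}$ is the first coordinate axis. The complex
lines through the origin are real planes, and any two of them meet only at the origin. They cut the
unit sphere in the fibers of the Hopf fibration.

\begin{lemma}\label{lem:hopf}
Let $0<\rho\le1$. There are at least $\rho^{-(2L-2)}$ complex lines through the origin of $\CC^L$ such
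that $\dist(\bz,\Pi')\ge\rho|\bz|$ whenever $\Pi\ne\Pi'$ are two of them and $\bz\in\Pi$.
\end{lemma}

\begin{proof}
For unit vectors $e,e'\in\CC^L$ let $D(e,e')=\sqrt{1-|\langle e,e'\rangle|^2}$. Then
$\dist(\bz,\CC e')=D(e,e')\,|\bz|$ for all $\bz\in\CC e$. Let $e'$ be uniformly distributed on the unit
sphere. The squared moduli of its coordinates in an orthonormal basis are uniformly distributed on the
standard simplex of dimension $L-1$. So $D(e,e')<\rho$ holds with probability $\rho^{2L-2}$. Take a
maximal set of unit vectors with $D\ge\rho$ on all pairs. By maximality, the sets
$\{e':D(e,e')<\rho\}$ around its members cover the sphere. Hence it has at least $\rho^{-(2L-2)}$
members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:volume}. We prove the lower bound.

\emph{Even $d=2L$.} Apply Lemma~\ref{lem:hopf} with $\rho=3/M$. It gives at least $(M/3)^m$ complex
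lines. For each of them, $\Pi$, choose a unitary map that sends $\R^2\times\{0\}$ to $\Pi$, and apply it
to the family of Proposition~\ref{prop:cell}.

Take points on two lines from different copies. By Lemma~\ref{lem:cone} they can be written as
$\bz+\bw$ and $\bz'+\bw'$, with $\bz\in\Pi$, $\bz'\in\Pi'$, $|\bw|\le|\bz|/M$, and
$|\bw'|\le|\bz'|/M$. We may assume that $|\bz|\ge|\bz'|\ge1$. The distance between the points is at
least
\[
|\bz-\bz'|-|\bw|-|\bw'|\ \ge\ \frac{3|\bz|}M-\frac{2|\bz|}M\ \ge\ \frac1M\ \ge\ \delta .
\]
So all lines of all copies have pairwise distances at least $\delta$. By Lemma~\ref{lem:cone}, each line
becomes tangent to the unit sphere after a translation by at most $\delta/4$. These translations reduce
the distances by at most $\delta/2$. Since $2m+1=2d-3$, we obtain
\begin{align}\label{eq:final}
N_d\Bigl(\frac{\kappa}{32M^2}\Bigr)\ \ge\ c\,M^{2m+1-2\eps_d}\,k^{-L^2}
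\ =\ c\,(M^2)^{\,d-3/2-\eps_d}\,k^{-L^2}.
\end{align}
This holds for every integer $s\ge6$, with $c$ independent of $s$. Given a sufficiently small $\tau$,
take the largest $s$ with $\kappa/(32M^2)\ge\tau$. Increasing $s$ by one multiplies $M$ by $2^{2^L}$.
Hence $M^2\ge c/\tau$ and $k\le C\log\frac1\tau$. Now \eqref{eq:final} gives
\begin{align}\label{eq:finaltau}
N_d(\tau)\ \ge\ c\,\tau^{-(d-3/2-\eps_d)}\Bigl(\log\frac1\tau\Bigr)^{-L^2}.
\end{align}

\emph{Odd $d=2L+1$.} Here $\eps_d=\eps_{d-1}$. So \eqref{eq:finaltau} for $d$ follows from
\eqref{eq:finaltau} for $d-1$ and Lemma~\ref{lem:slices}.

In both cases \eqref{eq:dictionary} gives the lower bound for all sufficiently small $\omega$. Since
$\mathcal N_d(\omega)\ge1$, it extends to all $\omega\le\frac12$ after decreasing $c$.
\end{proof}

\begin{remark}
The only loss of a power of $M$ occurs in \eqref{eq:columns}. The lowest $s$ digits of each level are
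set to zero in order to start the doubling, and the highest $2s$ digits are not used. The dimension
$d=3$ is excluded for two reasons. There is only one coordinate for the slopes, and any two great
circles of the sphere meet.
\end{remark}

\section{Open problems}\label{sec:open}

With a fixed number of coordinates the block length can be doubled only a fixed number of times. So our
construction leaves a gap in each dimension, although an exponentially small one.

\begin{problem}
Is there a dimension $d$ in which $\mathcal N_d(\omega)=\omega^{-(d-3/2)+o(1)}$?
\end{problem}

By Lemma~\ref{lem:slices}, a positive answer in one dimension carries over to all higher dimensions. By
Theorem~\ref{thm:main}, no upper bound can lower the exponent $d-\frac32$ by more than $\eps_d$.

\begin{problem}
Does $\log\mathcal N_d(\omega)/\log\frac1\omega$ have a limit as $\omega\to0$? What is its value for
$d=3$?
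\end{problem}

\end{document}
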